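\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\p}{\partial}
\newcommand{\tL}{\widetilde{\Lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Completeness on closed surfaces]{Classical and quantum completeness \\ on closed surfaces via vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

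\begin{abstract}
Colin de Verdi\`ere and Le Bihan conjectured that a symmetric differential operator on a closed manifold is essentially self-adjoint exactly when its Hamilton flow is complete. We prove this for all second order operators of real principal type on closed surfaces. In particular, the wave operator of a closed Lorentzian surface is essentially self-adjoint if and only if the surface is geodesically complete. Both properties are also equivalent to the absence of dissipation in the zero viscosity limit. The main step is a commutator estimate which is uniform in a position-dependent viscosity, built from the closest returns of a circle diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
A closed Lorentzian manifold can be geodesically incomplete, and its wave operator $\Box_g$ can have many self-adjoint extensions. Colin de Verdi\`ere and Le Bihan \cite{CL} conjectured that the two phenomena always occur together. More generally, they conjectured that a formally self-adjoint differential operator on a closed manifold is essentially self-adjoint if and only if the Hamilton flow of its symbol is complete.

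Their main test case is that of Lorentzian surfaces. They verified the conjecture for generic metrics, for which a hyperbolic closed null curve destroys both properties, and for conformally flat tori, for which both hold. Two situations lie in between. The closed null curves may all be degenerate, possibly to infinite order. More seriously, the null curves may be dense without being smoothly conjugate to straight lines, as can happen for Liouville rotation numbers. The frequency along a null geodesic can then be unbounded, and there is no smooth linear model to compare with.

We settle the conjecture for all closed Lorentzian surfaces, and for all second order operators of real principal type on closed surfaces. No genericity or arithmetic condition is imposed. One regularization step uses a sign condition from the work of Frantz--Wrochna \cite{FW} on viscous internal waves.

\subsection{Setting and main result}
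Let $M$ be a closed surface with a smooth positive density. The $L^2$ scalar product $\langle\cdot,\cdot\rangle$ is linear in the first argument, and $\|\cdot\|$ is its norm. All symbols and pseudo-differential operators are classical.

\begin{hypothesis}\label{hyp}
The operator $P\in\Psi^2(M)$ is symmetric on $C^\infty(M)$. Its principal symbol $p$ is such that $dp$ and the Liouville form $\alpha=\xi\cdot dx$ are linearly independent at every point of $\Sigma:=p^{-1}(0)\subset T^*M\setminus 0$.
\end{hypothesis}

Equivalently, the Hamilton field $H_p$ is nowhere radial on $\Sigma$. This allows operators which change type, such as those of Tricomi type.

Each component of $\Sigma/\R_+$ is a closed two-sided surface in the orientable manifold $S^*M$, and $|\xi|^{-1}H_p$ induces on it a vector field without zeros. It is therefore a torus.

\begin{definition}
The components of $\Sigma/\R_+$ are the \emph{characteristic tori}. Such a torus is \emph{linear} if its orbits are all closed or all dense.
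\end{definition}

Fix any real symbol $\pp\in C^\infty(T^*M)$ of order $2$ with leading term $p$. For a differential operator, $\pp$ can be the principal symbol, with or without the subprincipal symbol added. Fix also an elliptic $Q\in\Psi^2(M)$ with $Q\geq I$, and for $\nu>0$ let
\[
P_\nu:=P-i\nu Q,\qquad \operatorname{Dom}P_\nu=H^2(M).
\]
Since $P_\nu$ is elliptic, its adjoint is $P+i\nu Q$ on $H^2(M)$. Hence $-iP_\nu$ generates a contraction semigroup $(e^{-isP_\nu})_{s\geq0}$.

\begin{theorem}\label{thm}
Under Hypothesis \ref{hyp}, the following are equivalent:
\begin{enumerate}
\item the Hamilton flow of $\pp$ is complete;
\item $P$ is essentially self-adjoint on $C^\infty(M)$;
\item $\|e^{-isP_\nu}u\|\to\|u\|$ as $\nu\to0+$, for all $u\in L^2(M)$ and $s\geq0$;
\item every characteristic torus is linear.
\end{enumerate}
When they fail, both deficiency indices of $P$ are infinite.
\end{theorem}

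For $P=-\Box_g$ we have $\p_\xi p\neq0$, so Hypothesis \ref{hyp} holds. The flow of $\pp=p$ is the geodesic flow, and condition (4) depends only on $\Sigma$. This gives the following.

\begin{corollary}
The wave operator of a smooth closed Lorentzian surface is essentially self-adjoint if and only if the surface is geodesically complete. This property depends only on the conformal class of the metric, and it is unaffected by symmetric lower order terms.
\end{corollary}

\begin{example}
Let $a$ be a smooth real function on $\T^2=\R^2/\mathbb{Z}^2$. The operator $\p_t\p_x+\p_xa\p_x$ is essentially self-adjoint if and only if the circle diffeomorphism given by the time-one map of $\dot x=a(t,x)$ has finite order or irrational rotation number.
\end{example}

We make no claim about higher dimension, higher order, or symbols with radial points.

\subsection{Bibliographical remarks}
Besides the Lorentzian results above, \cite{CL} treats first order operators and Sturm--Liouville operators on the circle. Taira \cite{Ta} proved the conjecture for operators of real principal type on the circle. The link between completeness of Lorentzian tori and topological linearizability of their null foliations is due to Carri\`ere--Rozoy \cite{CR}.

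Essential self-adjointness is known on standard locally symmetric spaces, by representation theory; see Kassel--Kobayashi \cite{KK} and the recent work of Mehdi--Olbrich \cite{MO}, which also discusses the conjecture. On non-compact manifolds it was proved under non-trapping assumptions by Vasy \cite{Va} and Nakamura--Taira \cite{NT}. Kami\'nski \cite{Ka} showed that geodesic completeness alone does not suffice there.

The foliation of $\Sigma/\R_+$ also governs the zero order operators studied by Colin de Verdi\`ere \cite{CdV}. The displacement of the closest returns, from which we build the viscosity, is a basic tool in the work of Herman \cite{He} and Yoccoz \cite{Yo} on circle diffeomorphisms.

\subsection{Structure of proofs}
The form of our regularization draws on the following idea from \cite[\S2.1]{FW}. A viscosity $Q$ of high order can be carried through a commutator estimate, uniformly in its size, once the commutant $G$ is matched with it so that $\Re GQ\geq0$. The viscous term can then be kept, and it yields extra regularity. In \cite{FW} the matching is achieved by correcting $G$ with an asymptotic series.

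Our viscosity has a coefficient $m^2$ which must follow the dynamics, and we only use a uniform Lipschitz bound on $m$. We therefore correct the viscosity instead. With $G=-\p_x^2$ and the non-symmetric $Q=-m^2\p_x^2$, the inequality $GQ\geq0$ is exact, and the viscous term absorbs the commutator of $Q$ with the flow. The outcome, proved in Section \ref{s:visc}, is a version of Friedrichs' lemma \cite{Fr} which gains one transverse derivative.

Section \ref{s:nf} reduces $P$ to a transport operator on each characteristic torus. Section \ref{s:strip} constructs solutions which escape to infinite frequency when some torus is not linear, and shows that they force dissipation. Section \ref{s:final} treats the Hamilton flow and concludes. The classical facts we use are stated in Appendix \ref{app}.

\section{Commutator estimates with an adapted viscosity}\label{s:visc}

In this section $a,b\in C^\infty(\T^2;\R)$, norms are taken in $L^2(\T^2,dt\,dx)$, and
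\[
X=\p_t+a\p_x,\qquad L=X+ib.
\]
Let $\varphi_{t,t'}:\R\to\R$ be the flow of $\dot x=a(t,x)$ from time $t'$ to time $t$. We assume that either $a=0$ or $f:=\varphi_{1,0}$ has irrational rotation number.

\subsection{Choice of the viscosity}

\begin{lemma}\label{lem:m}
There are $K>0$ and smooth functions $m_n:\T^2\to(0,1]$ such that $\sup m_n\to0$ and
\begin{equation}\label{eq:m}
|\p_xm_n|\leq\tfrac12,\qquad |Xm_n-a_xm_n|\leq Km_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $a=0$, take $m_n=1/n$. Otherwise let $p_n/q_n$ be the convergents of the rotation number, and set
\[
d_n(t,x)=\varphi_{t+q_n,t}(x)-x-p_n .
\]
This function is $1$-periodic in both variables, and
\[
x+d_n(t,x)=\varphi_{t,0}\circ(f^{q_n}-p_n)\circ\varphi_{t,0}^{-1}(x).
\]
The maps $\varphi_{t,0}^{\pm1}$ have uniformly bounded derivatives for $t\in[0,1]$. By Denjoy's estimates (Theorem \ref{denjoy}), $d_n$ has no zeros, $d_n\to0$ uniformly, and $|\p_xd_n|\leq C$.

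If $x(t)$ solves $\dot x=a(t,x)$, then so does $x(t)+d_n(t,x(t))=x(t+q_n)-p_n$. Hence
\[
Xd_n=a(t,x+d_n)-a(t,x)=a_xd_n+O(d_n^2).
\]
Take $m_n=\epsilon|d_n|$ with $\epsilon>0$ small and independent of $n$.
\end{proof}

\subsection{The uniform estimate}
Let $Q_n:=-m_n^2\p_x^2$. For fixed $t$, the operator $I+Q_n=m_n^2(m_n^{-2}-\p_x^2)$ is an isomorphism $H^{k+2}(\T)\to H^k(\T)$ for every $k$, and it depends smoothly on $t$. The same holds for its transpose. Thus $I+Q_n$ is invertible on $C^\infty(\T^2)$ and on $\mathcal{D}'(\T^2)$. Its inverse $J_n$ maps $L^2$ to functions with two $x$-derivatives in $L^2$.

\begin{proposition}\label{prop:visc}
Let $v\in L^2(\T^2)$ satisfy $Lv\in H^1(\T^2)$, and let $v_n=J_nv$. Then $\p_x^2v_n\in L^2$, $v_n\to v$ in $L^2$, and
\begin{equation}\label{eq:unif}
\|\p_xLv_n\|\leq\|\p_xLv\|+C\|v\|
\end{equation}
with $C$ independent of $n$.
\end{proposition}

\begin{proof}
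We write $m=m_n$.

\textbf{1.} Pair the equation $(I+Q_n)v_n=v$ with $v_n$. Since $|m_x|\leq\frac12$,
\begin{align*}
\Re\langle v,v_n\rangle&=\|v_n\|^2+\|m\p_xv_n\|^2+2\Re\langle m\p_xv_n,m_xv_n\rangle\\
&\geq\tfrac12\big(\|v_n\|^2+\|m\p_xv_n\|^2\big).
\end{align*}
Together with $m^2\p_x^2v_n=v_n-v$, this gives
\begin{equation}\label{eq:J}
\|v_n\|+\|m\p_xv_n\|+\|m^2\p_x^2v_n\|\leq6\|v\| .
\end{equation}
This bound holds for every $v\in L^2$. For smooth $v$ we have $v-J_nv=J_nQ_nv\to0$. Hence $J_n\to I$ strongly on $L^2$.

\textbf{2.} A direct computation gives
\[
[L,Q_n]=-2m(Xm-a_xm)\p_x^2+m^2(a_{xx}+2ib_x)\p_x+im^2b_{xx}.
\]
By \eqref{eq:m} and \eqref{eq:J}, we can write $[L,Q_n]v_n=-mr$ with $\|r\|\leq C\|v\|$. Thus $z:=Lv_n$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:z}
(I+Q_n)z=Lv+mr .
\end{equation}
The right-hand side is in $L^2$, so $z$, $z_x$ and $z_{xx}$ are in $L^2$.

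\textbf{3.} Pair \eqref{eq:z} with $Gz$, where $G=-\p_x^2$. The viscous term contributes exactly $\langle Q_nz,Gz\rangle=\|mz_{xx}\|^2$, and we obtain
\[
\|z_x\|^2+\|mz_{xx}\|^2=\langle\p_xLv,z_x\rangle-\langle r,mz_{xx}\rangle .
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $\|\p_xLv\|^2+\|r\|^2$. This proves \eqref{eq:unif}.
\end{proof}

For a constant viscosity coefficient, the commutator in step 2 would be $2m^2a_x\p_x^2$ to leading order, which is too large by a factor $1/m$. The second bound in \eqref{eq:m} supplies exactly this factor.

\section{Reduction to a transport operator}\label{s:nf}

Let $T$ be a characteristic torus and $\Lambda\subset\Sigma$ the cone over it. Let $X$ be a smooth positive multiple of the vector field induced on $T$. If $T$ is linear, we choose $X$ and coordinates on $T$ as in Section \ref{s:visc}, which is possible by Proposition \ref{prop:torus}. Let $\tau(x,\xi)=\xi(X)$, a function on $T^*T$.

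\subsection{The symplectic normal form}
The next lemma is a form of the standard fact that the characteristic foliation of a surface determines the contact structure near it; see \cite[\S2.5]{Ge}.

\begin{lemma}\label{lem:kappa}
There is a homogeneous symplectomorphism $\kappa$ from a conic neighborhood of $\Lambda$ onto a conic neighborhood $V$ of one component $\tL$ of $\{\tau=0\}\subset T^*T\setminus0$, such that
\[
p\circ\kappa^{-1}=\ell\tau,
\]
where $\ell>0$ is homogeneous of degree $1$.
\end{lemma}

\begin{proof}
By Hypothesis \ref{hyp}, the contact planes of $S^*M$ are transverse to $T$. Choose near $T$ a vector field which is tangent to these planes and transverse to $T$. Projecting along its integral curves gives a submersion $\pi$ from a conic neighborhood of $\Lambda$ onto $T$, and $\alpha$ vanishes on the fibers of $\pi$. So at each point $\rho$ there is a unique covector $\kappa(\rho)\in T^*_{\pi(\rho)}T\setminus0$ whose pull-back by $\pi$ is $\alpha_\rho$.

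The map $\kappa$ is homogeneous and pulls back the Liouville form of $T^*T$ to $\alpha$. It is therefore a local symplectomorphism. It is injective on $\Lambda$, hence, as $T$ is compact, on a conic neighborhood of $\Lambda$.

On $\Lambda$ we have $\alpha(H_p)=2p=0$. So $\tL:=\kappa(\Lambda)$ consists of one ray over each point of $T$, and this ray annihilates $X$. Since $p$ vanishes simply on $\Lambda$, we get $p\circ\kappa^{-1}=\ell\tau$ with $\ell\neq0$ near $\tL$. On $\tL$ the Hamilton field of $\ell\tau$ projects to $\ell X$, so $\ell>0$.
\end{proof}

We shrink $V$ whenever needed. In particular, the sets $\kappa^{-1}(V)$ of different tori are disjoint, and $\p_x$ is elliptic on $V$ if $T$ is linear.

Since $\ell$ is linear on each ray of $\tL$, there is a vector field $Y$ on $T$ whose symbol $\eta(x,\xi):=\xi(Y)$ equals $\ell$ on $\tL$. It is transverse to $X$. We equip $T$ with the area form $\mu$ such that $\mu(X,Y)=1$.

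\subsection{The maximal domain}
An operator \emph{has order $k$} if it maps $H^s$ to $H^{s-k}$ for all $s$. We write $\equiv$ for equality modulo smoothing operators.

\begin{proposition}\label{prop:nf}
For each characteristic torus $T$ there are $b\in C^\infty(T;\R)$ and operators $\U,R,B$ from $T$ to $M$, of orders $0,0,1$, with the following properties, where $L=X+ib$.
\begin{enumerate}
\item[a)] $P\U=BL+R$. Moreover $\U^*B\in\Psi^1(T)$, with principal symbol $-i\ell$ near $\tL$.
\item[b)] If $T$ is linear, then for all $v\in L^2(T)$ for which the right-hand sides are finite,
\[
\|\U v\|_{H^2}\leq C(\|\p_x^2v\|+\|v\|),\qquad\|P\U v\|\leq C(\|\p_xLv\|+\|v\|).
\]
\item[c)] Every $u\in L^2(M)$ with $Pu\in L^2(M)$ is the sum of an element of $H^2(M)$ and of terms $\U v$, one for each torus, with $v\in L^2(T)$ and $Lv\in H^1(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{1.} Let $F$ be the microlocally unitary quantization of $\kappa$ given by Proposition \ref{prop:fio}. Then $FPF^*\in\Psi^2(T)$ is symmetric, with principal symbol $\ell\tau$ near $\tL$.

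Put $D_X=-iX$ and $D_Y=-iY$. The operator $D_Y^*D_X$ is symmetric, because
\[
\int_T(Xu\,Y\bar v-Yu\,X\bar v)\,\mu=\int_Tdu\wedge d\bar v=0 .
\]
Near $\tL$ we have $\ell=\eta+c\tau$ with $c$ real of degree $0$. Let $A_1\in\Psi^0(T)$ be symmetric with principal symbol $c$ near $\tL$. Then
\[
FPF^*-D_Y^*D_X-D_X^*A_1D_X
\]
is symmetric and of order $1$ near $\tL$. Its principal symbol there is real, so it can be written as $b\eta+c'\tau$ with $b\in C^\infty(T;\R)$ and $c'$ of degree $0$. Let $A_2\in\Psi^0(T)$ have principal symbol $c'-cb$ near $\tL$, and let $E=-i(D_Y^*+D_X^*A_1+A_2)$. We obtain, microlocally on $V$,
\begin{equation}\label{eq:fact}
FPF^*\equiv EL+R_0,\qquad R_0\in\Psi^0(T),
\end{equation}
and $E$ has principal symbol $-i\ell$ on $V$.

\textbf{2.} Let $\psi\in\Psi^0(T)$ be microsupported in $V$ and microlocally equal to $I$ near $\tL$. The microsupport of $[L,\psi]\in\Psi^0(T)$ lies in $V\setminus\tL$, where $L$ is elliptic. Hence $L\psi\equiv\psi'L$, with $\psi'-\psi\in\Psi^{-1}(T)$ microsupported in $V$. Set
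\[
\U=F^*\psi,\qquad B=F^*E\psi'.
\]
By \eqref{eq:fact}, $P\U\equiv F^*(EL+R_0)\psi\equiv BL+F^*R_0\psi$, which gives a).

If $T$ is linear, $\p_x$ is elliptic on $V$. Then $\psi\equiv\psi_2\p_x^2$ and $\psi'\equiv\psi_1\p_x$ with $\psi_k\in\Psi^{-k}(T)$, which gives b).

\textbf{3.} Let $u,Pu\in L^2(M)$ and put $v=\psi Fu$. By \eqref{eq:fact}, $ELF\equiv FP-R_0F$ microlocally on $V$. If $E^{-1}\in\Psi^{-1}(T)$ denotes a microlocal parametrix of $E$, then modulo $C^\infty(T)$,
\[
Lv=\psi'E^{-1}(FPu-R_0Fu)\in H^1(T).
\]
Finally, $I-\sum_TF^*\psi^2F\in\Psi^0(M)$ is microsupported away from $\Sigma$. By elliptic regularity it maps $u$ into $H^2(M)$. This proves c).
\end{proof}

\section{Wandering strips and the zero viscosity limit}\label{s:strip}

In this section $T$ is a characteristic torus which is not linear.

\subsection{Bounded distortion}
By Proposition \ref{prop:torus} there is a compact arc $\gamma:\mathcal I\to T$, transverse to $X$, which every orbit meets at most once. The map $(t,y)\mapsto\exp(tX)\gamma(y)$ is then an injective local diffeomorphism on $\R\times\mathcal I$. We call its image the \emph{strip} and use $(t,y)$ as coordinates on it. We have
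\[
\p_t=X,\qquad\p_y=jY+hX
\]
for some functions $j,h$, and we orient $\mathcal I$ so that $j>0$. Then
\begin{equation}\label{eq:strip}
\mu=j\,dt\wedge dy,\qquad dy\in\tL,\qquad\ell(dy)=1/j .
\end{equation}
Let $y_0$ be the midpoint of $\mathcal I$ and $j_0(t)=j(t,y_0)$. The following is the distortion argument of Denjoy and Schwartz \cite{Sc}.

\begin{lemma}\label{lem:dist}
We have $\int_0^\infty j_0\,dt<\infty$. Uniformly for $t\geq0$ and $y\in\mathcal I$,
\[
j\asymp j_0,\qquad j+|h|+|\p_t\log j|+|\p_y\log j|\leq C,\qquad|\p_th|\leq Cj .
\]
Moreover, $\p_y\int_0^tc\,dt'$ is bounded there for each $c\in C^\infty(T)$.
\end{lemma}

\begin{proof}
Write $[Y,X]=c_1Y+c_2X$ with $c_1,c_2\in C^\infty(T)$. The identity $[\p_y,X]=0$ means that
\[
\p_tj=c_1j,\qquad\p_th=c_2j .
\]
Let $N(t,y)=1+\int_0^tj\,dt'$, so that $|h|\leq CN$. For $c\in C^\infty(T)$, an integration by parts gives
\[
\p_y\int_0^tc\,dt'=\int_0^t(jYc+h\p_tc)\,dt'=\int_0^tj\,(Yc-c_2c)\,dt'+\big[hc\big]_0^t=O(N).
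\]
Taking $c=c_1$ gives $|\p_y\log j|\leq CN$.

The strip has finite area, so $\int_{\mathcal I}N\,dy\leq C$. Integrating the last bound in $y$ shows that $j\asymp j_0$. Finiteness of the area then gives $\int_0^\infty j_0\,dt<\infty$ and $N\leq C$. Finally $j(t,y)\leq C\int_t^{t+1}j\,dt'\leq C$, because $\p_t\log j$ is bounded.
\end{proof}

\subsection{Solutions with non-zero flux}

\begin{proposition}\label{prop:flux}
Both deficiency indices of $P$ are infinite. Furthermore, there are $w\in L^2(M)$ with $Pw\in L^2(M)$ and $\Im\langle Pw,w\rangle<0$, and functions $w_\nu\in C^\infty(M)$, such that as $\nu\to0+$,
\begin{equation}\label{eq:wnu}
\begin{gathered}
\|w_\nu-w\|\to0,\qquad\|w_\nu\|_{H^1}=O(\nu^{-1/2}),\\
Pw_\nu-Pw=o_{L^2}(1)+O_{H^{-1}}(\nu^{1/2}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} Let $\chi\in C^\infty(\R;[0,1])$ equal $0$ for $t\leq0$ and $1$ for $t\geq1$. Let $g\neq0$ be smooth and supported in the interior of $\mathcal I$, and let $\beta=\int_0^tb\,dt'$. For $k\geq1$ define
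\[
v=\chi(t)\,e^{iky-i\beta(t,y)}g(y)
\]
on the strip, and $v=0$ elsewhere. Since $b$ is real, $|v|\leq\sup|g|$. In the sense of distributions on $T$,
\[
Lv=\chi'(t)\,e^{iky-i\beta}g(y)\in C^\infty(T).
\]
To see this, let $\theta\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. The functions $\theta(t/n)v$ are smooth on $T$. They and their images under $L$ converge in $L^2(T)$ as $n\to\infty$, because the strip has finite area.

\textbf{2.} Put $w=\U v$. By Proposition \ref{prop:nf}\,a), $Pw\in L^2(M)$ and
\[
\langle Pw,w\rangle=\langle\U^*BLv,v\rangle+O(1)\quad\text{as }k\to\infty .
\]
The function $Lv$ is $e^{iky}$ times a fixed smooth function with compact support in the strip. So by \eqref{eq:strip}, $\U^*BLv=-ikj^{-1}Lv+O_{L^2}(1)$. Therefore
\[
\langle Pw,w\rangle=-ik\iint\chi'\chi\,|g|^2\,dt\,dy+O(1)=-\frac{ik}2\int|g|^2\,dy+O(1).
\]
For large $k$, the Hermitian form $\Im\langle Pw,w\rangle$ is thus negative definite as $g$ ranges over any given finite-dimensional space. Replacing $\chi$ by $1-\chi$ reverses the sign. By von Neumann's formula, the positive and negative indices of this form on the domain of $P^*$ are the deficiency indices. Hence both are infinite.

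\textbf{3.} Fix $g$ and $k$ with $\Im\langle Pw,w\rangle<0$. For $t\geq0$ let
\[
S(t)=\int_0^t\frac{dt'}{j_0(t')},\qquad\theta_\nu(t)=\theta(\nu S(t)),\qquad v_\nu=\theta_\nu v .
\]
Since $j_0$ is bounded, $S(t)\to\infty$. So $v_\nu\in C^\infty(T)$, and $v_\nu\to v$ in $L^2(T)$. For small $\nu$ we have $L(v_\nu-v)=\theta_\nu'v$, and therefore
\[
\|L(v_\nu-v)\|^2\leq C\int_0^\infty\nu^2\theta'(\nu S)^2\,\frac{dt}{j_0}=C\nu^2\int_0^\infty\theta'(\nu S)^2\,dS=O(\nu).
\]

As $\p_t\log j_0$ is bounded, $1/j_0(t)\leq CS(t)$ for $t\geq1$. This gives $|\theta_\nu'|\leq C$. By Lemma \ref{lem:dist}, $\p_y\beta$ is bounded, so $v_\nu$, $\p_tv_\nu$ and $\p_yv_\nu$ are bounded uniformly in $\nu$. Since $Y=j^{-1}(\p_y-h\p_t)$, we conclude that
\[
\|v_\nu\|_{H^1}^2\leq C\int_{\{S\leq2/\nu\}}\frac{dt}{j_0}=O(\nu^{-1}).
\]
Set $w_\nu=\U v_\nu$. Then \eqref{eq:wnu} follows from $P(w_\nu-w)=BL(v_\nu-v)+R(v_\nu-v)$.
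\end{proof}

\subsection{Dissipation in the limit}

\begin{proposition}\label{prop:anom}
Condition \textup{(3)} of Theorem \ref{thm} fails for $u=w$.
\end{proposition}

\begin{proof}
Suppose that $\|e^{-isP_\nu}w\|\to\|w\|$ for all $s\geq0$. Fix $\lambda>0$ and let
\[
u_\nu=(P_\nu-i\lambda)^{-1}w=i\int_0^\infty e^{-\lambda s}e^{-isP_\nu}w\,ds,\qquad\|u_\nu\|\leq\lambda^{-1}\|w\| .
\]
The energy identity reads
\[
\|w\|^2-\|e^{-isP_\nu}w\|^2=2\nu\int_0^s\|Q^{1/2}e^{-is'P_\nu}w\|^2\,ds' .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\nu\|Q^{1/2}u_\nu\|^2\leq\frac12\int_0^\infty e^{-\lambda s}\big(\|w\|^2-\|e^{-isP_\nu}w\|^2\big)\,ds\longrightarrow0 .
\]
Thus $\|u_\nu\|_{H^1}=o(\nu^{-1/2})$. Pairing the equation for $u_\nu$ with $w_\nu$ and using \eqref{eq:wnu}, we get
\[
\langle w,w_\nu\rangle=\langle u_\nu,(P+i\lambda)w_\nu\rangle-i\nu\langle Qu_\nu,w_\nu\rangle=\langle u_\nu,(P+i\lambda)w\rangle+o(1).
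\]
In the limit, $\lambda\|w\|\leq\|(P+i\lambda)w\|$, that is,
\[
\|Pw\|^2+2\lambda\Im\langle Pw,w\rangle\geq0 .
\]
For large $\lambda$ this contradicts $\Im\langle Pw,w\rangle<0$.
\end{proof}

\section{Classical and quantum completeness}\label{s:final}

\subsection{The Hamilton flow}
Fix a characteristic torus and identify $\kappa^{-1}(V)$ with $V$. Write the degree $1$ part of $\pp$ as $\ell b_0+\ell_0\tau$, with $b_0\in C^\infty(T;\R)$ and $\ell_0$ of degree $0$. For large $|\xi|$ we then have
\[
\pp=\ell'(\tau+b_0)+r,\qquad\ell'=\ell+\ell_0\asymp|\xi|,
\]
where $r$ is a symbol of order $0$. On a fixed level set of $\pp$ it follows that
\begin{equation}\label{eq:shell}
\tau+b_0=O(|\xi|^{-1}),\qquad\dot x=\p_\xi\pp=\ell'X+O(|\xi|^{-1}).
\end{equation}
Here $x\in T$ is the base point and the dot is the derivative in the Hamilton time $s$. In particular, a trajectory cannot leave $V$ while $|\xi|$ stays large. The next lemma is the classical counterpart of Proposition \ref{prop:visc}.

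\begin{lemma}\label{lem:cl}
Let $Z$ be a vector field on $T$ transverse to $X$. Let $m>0$ be smooth on an open set $O\subset T$, with
\[
m+|dm|\leq K,\qquad[X,mZ]=\epsilon_1Z+\epsilon_2X,\qquad|\epsilon_1|\leq Km^2,\qquad|\epsilon_2|\leq Km .
\]
Along a trajectory in $V$ which lies over $O$ and has $|\xi|$ large, $\zeta:=m\,\xi(Z)$ satisfies $|\dot\zeta|\leq C(1+\zeta^2)$. If $\epsilon_1=0$, then $|\dot\zeta|\leq C(1+|\zeta|)$. The constant $C$ and the threshold for $|\xi|$ depend on $m$ only through $K$.
\end{lemma}

\begin{proof}
We have
\[
\dot\zeta=\ell'\{\tau+b_0,\zeta\}+(\tau+b_0)\{\ell',\zeta\}+\{r,\zeta\}.
\]
The bound on $m+|dm|$ gives $\{\ell',\zeta\}=O(|\xi|)$ and $\{r,\zeta\}=O(1)$. By \eqref{eq:shell}, the last two terms are $O(1)$. Since $\tau=O(1)$,
\[
\{\tau+b_0,\zeta\}=\xi([X,mZ])-mZb_0=\epsilon_1\xi(Z)+O(m).
\]
Both claims follow, because $\ell'\asymp|\xi|\asymp|\xi(Z)|$.
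\end{proof}

\begin{proposition}\label{prop:cl}
The flow of $\pp$ is complete if and only if every characteristic torus is linear.
\end{proposition}

\begin{proof}
\textbf{1.} Assume all tori are linear, and suppose that a trajectory ceases to exist at a finite time $s_*$. We treat $s\uparrow s_*$; the backward case is the same. Then $|\xi|\to\infty$. As $\pp$ is conserved, $p/|\xi|^2\to0$, so the trajectory eventually stays in the set $V$ of a single torus.

Apply Lemma \ref{lem:cl} with $Z=\p_x$ and $m=m_n$. We have $[X,m_n\p_x]=(Xm_n-a_xm_n)\p_x$, so \eqref{eq:m} gives the hypotheses uniformly in $n$. Hence
\[
\Big|\frac{d}{ds}\arctan\zeta_n\Big|\leq C
\]
near $s_*$, with $C$ independent of $n$. Choose $s_0<s_*$ close to $s_*$, with $C(s_*-s_0)<\pi/4$. Then choose $n$ so that $|\zeta_n(s_0)|<1$. It follows that $\zeta_n$ is bounded on $[s_0,s_*)$. Since $\min m_n>0$, so is $|\xi|$, a contradiction.

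\textbf{2.} Assume $T$ is not linear. Let $O$ be the part of the open strip where $t>0$, and take $Z=Y$ and $m=j$. By Lemma \ref{lem:dist}, the functions $j$, $Xj$ and $Yj=\p_y\log j-h\,\p_t\log j$ are bounded on $O$. Also
\[
[X,jY]=[\p_t,\p_y-h\p_t]=-(\p_th)X .
\]
So Lemma \ref{lem:cl} applies with $\epsilon_1=0$.

Start a trajectory over $(t,y)=(1,y_0)$, at a point of $V$ where $\pp=0$ and $\zeta=\zeta_0$ is large. Such a point exists by the intermediate value theorem in $\tau$. As long as $s\leq1$ and the trajectory lies over $O$ with $|\xi|$ large, Gronwall's inequality gives $\zeta\asymp\zeta_0$. Hence $|\xi|\asymp\zeta_0/j_0(t)\geq c\zeta_0$. Since $|dt|+|dy|\leq C/j$ on $O$, \eqref{eq:shell} gives
\[
\dot y=O(\zeta_0^{-1}),\qquad\dot t\geq c\zeta_0/j_0(t).
\]
For large $\zeta_0$, these bounds keep $|\xi|$ large, $y$ close to $y_0$, and $t\geq1$. They also give $\int_1^{t(s)}j_0\,dt\geq c\zeta_0s$.

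Take $\zeta_0$ so large that $c\zeta_0>\int_0^\infty j_0\,dt$. Then, before time $1$, either the trajectory ceases to exist or $t(s)\to\infty$. In the second case $|\xi|\asymp\zeta_0/j_0(t)$ is unbounded. In both cases the flow is incomplete.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:cl} gives (1)$\Leftrightarrow$(4).

(4)$\Rightarrow$(2). Let $\overline P$ be the closure of $P$ on $C^\infty(M)$. Its domain contains $H^2(M)$. We must show that it contains every $u\in L^2(M)$ with $Pu\in L^2(M)$. By Proposition \ref{prop:nf}\,c), it suffices to treat $u=\U v$ with $v\in L^2(T)$ and $Lv\in H^1(T)$.

Let $v_n$ be given by Proposition \ref{prop:visc}. By Proposition \ref{prop:nf}\,b), $\U v_n\in H^2(M)$ and $P\U v_n$ is bounded in $L^2(M)$. Moreover $\U v_n\to u$ in $L^2(M)$. The graph of $\overline P$ is weakly closed, so $u\in\operatorname{Dom}\overline P$.

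(2)$\Rightarrow$(3). We have $P_\nu u\to Pu$ for $u$ in the core $C^\infty(M)$. By the Trotter--Kato theorem \cite[Thm.~III.4.8]{EN}, $e^{-isP_\nu}$ converges strongly to the unitary operator $e^{-is\overline P}$.

(3)$\Rightarrow$(4) is Proposition \ref{prop:anom}. The statement on deficiency indices is part of Proposition \ref{prop:flux}.
\end{proof}

\appendix
\section{Preliminaries on flows and Fourier integral operators}\label{app}

\subsection{Flows on the torus}
The following results of Denjoy can be found in \cite[Ch.~VI]{He}.

\begin{theorem}\label{denjoy}
Let $f:\R\to\R$ be a lift of a smooth orientation preserving circle diffeomorphism. Assume that its rotation number is irrational, with convergents $p_n/q_n$. Then the diffeomorphism is topologically conjugate to a rotation. In particular, $f^{q_n}(x)-x-p_n$ has no zeros and tends to $0$ uniformly. Moreover, $|\log(f^{q_n})'|$ is bounded by the total variation of $\log f'$ over one period.
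\end{theorem}

\begin{proposition}\label{prop:torus}
Let $X$ be a smooth vector field without zeros on a $2$-torus $T$.
\begin{enumerate}
\item[a)] If the orbits are all closed or all dense, then in suitable coordinates $T\cong\T^2$ a positive multiple of $X$ equals $\p_t+a\p_x$, where either $a=0$ or the time-one map has irrational rotation number.
\item[b)] Otherwise there is a compact arc transverse to $X$ which every orbit meets at most once.
\end{enumerate}
\end{proposition}

\begin{proof}
If there is no closed orbit, the flow is a time change of the suspension of a circle diffeomorphism without periodic points \cite[\S14.2]{KH}. All orbits are then dense by Theorem \ref{denjoy}, and a) holds.

If all orbits are closed, the local return maps are the identity, since an increasing map which moves a point near a fixed point produces a non-closed orbit. So $T$ is an oriented circle bundle over a circle, and a) holds with $a=0$.

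In the remaining case there is a closed orbit and a non-closed one. The closed orbit is not contractible, since $X$ has no zeros, so its complement is an annulus. By the Poincar\'e--Bendixson theorem, the non-closed orbit spirals towards some closed orbit. On that side of the latter, the return map $f$ to a short transversal $[0,\delta]$ satisfies $f(y)<y$ for $y>0$. Any compact arc in $(f(\delta),\delta)$ has the property in b).
\end{proof}

\subsection{Quantization of $\kappa$}
We use the calculus of Fourier integral operators associated with canonical graphs, including their Sobolev continuity and Egorov's theorem \cite[\S\S25.2--25.3]{Ho}.

\begin{proposition}\label{prop:fio}
Let $\kappa$ be as in Lemma \ref{lem:kappa}. There is a Fourier integral operator $F$ of order $0$ from $M$ to $T$, associated with the graph of $\kappa$, such that $F^*F\equiv I$ microlocally near $\Lambda$ and $FF^*\equiv I$ microlocally near $\tL$.
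\end{proposition}

\begin{proof}
We may assume that the graph of $\kappa$ retracts onto $T$. Its Maslov bundle is flat and $H^2(T;\mathbb Z)$ has no torsion, so this bundle is trivial as a complex line bundle. Hence there is an operator $F_0$ of order $0$, associated with $\kappa$, whose principal symbol does not vanish near $\Lambda$.

The operator $F_0^*F_0\in\Psi^0(M)$ is symmetric, with positive principal symbol near $\Lambda$. Let $A$ be a symmetric microlocal inverse square root of it, and put $F=F_0A$. Then $F^*F\equiv I$ near $\Lambda$. Near $\tL$ the operator $FF^*$ is elliptic and idempotent, hence equal to $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} Y.~Carri\`ere and L.~Rozoy, \emph{Compl\'etude des m\'etriques lorentziennes de $\T^2$ et diff\'eomorphismes du cercle}, Bol. Soc. Brasil. Mat. 25 (1994), 223--235.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves}, Anal. PDE 13 (2020), 1521--1537.

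\bibitem{CL} Y.~Colin de Verdi\`ere and C.~Le Bihan, \emph{On essential-selfadjointness of differential operators on closed manifolds}, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1287--1302.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{FW} N.~Frantz and M.~Wrochna, \emph{Long-time evolution of forced waves in the low viscosity regime}, arXiv preprint, August 2025.

\bibitem{Fr} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{He} M.~Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

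\bibitem{Ka} W.~Kami\'nski, \emph{Non-self-adjointness of the Klein--Gordon operator on a globally hyperbolic and geodesically complete manifold: an example}, Ann. Henri Poincar\'e 23 (2022).

\bibitem{KK} F.~Kassel and T.~Kobayashi, \emph{Spectral analysis on standard locally homogeneous spaces}, arXiv:1912.12601.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{MO} S.~Mehdi and M.~Olbrich, \emph{Harmonic analysis on compact standard quotients of non-Riemannian semisimple symmetric spaces}, arXiv:2607.25528.

\bibitem{NT} S.~Nakamura and K.~Taira, \emph{Essential self-adjointness of real principal type operators}, Ann. H. Lebesgue 4 (2021), 1035--1059.

\bibitem{Sc} A.~J.~Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

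\bibitem{Ta} K.~Taira, \emph{Equivalence of classical and quantum completeness for real principal type operators on the circle}, arXiv preprint, 2020.

\bibitem{Va} A.~Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020), 439--461.

\bibitem{Yo} J.-C.~Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\end{thebibliography}

\end{document}
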